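\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{ex}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Monomial crystals and finite tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this paper we give a simpler proof of a theorem of Hernandez and
Nakajima \cite[Theorem~2.2]{HN}, conjectured by Kashiwara: every
connected component of the monomial crystal $\M$ is isomorphic to a
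connected component of the crystal $\B(\lambda)$ of an extremal weight
module (Theorem~\ref{main}). The components with a highest weight
element had been determined before by Nakajima \cite{Nak} and Kashiwara
\cite{Kreal}. We do not assume that case, and obtain it on the way
(Proposition~\ref{hw}).

The proof in \cite{HN}, the only one we know of, adapts Kashiwara's
argument in \cite{Kreal}. It embeds a component into a doubly infinite
tensor product of elementary crystals and rearranges this product. It
then appeals to the decomposition of a semi-infinite product into
shifted copies of $\B(\infty)$ \cite[7.2.4]{Kbook}, a refinement of the
embedding theorem of \cite{Kdem}. We replace all of this by clearing
denominators. After multiplication by a dominant monomial $D$ of low
grade, any monomial $m$ becomes a product of monomials $Y_{i,l}$ and
$\tf_iY_{i,l}$ (Lemma~\ref{clear}). Such a product lifts to a
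\emph{finite} tensor product of highest weight crystals, compatibly
with the operators $\te_i$ (Lemma~\ref{lift}). So $mD$ lies in a
highest weight crystal $\B(\nu)$, and the factorization
\[
   m=(mD)\cdot D^{-1}
\]
places $m$ in $\B(\nu)\otimes\B(-\mu)$, where $\mu=\wt(D)$. Up to this
point, the only input from representation theory is the basic theory of
highest weight crystals and their tensor products. The last step,
Kashiwara's theorem on the components of the crystal of the modified
quantized enveloping algebra, is the same as in \cite{HN}.

Several ideas come from earlier work. The elements
$\tf_i^ku_{a\Lambda_i}$ below are finite substitutes for the elementary
crystals, and our way of ordering them by grade goes back to
\cite{Kreal,HN}. Tensoring with a large highest weight vector is
Kashiwara's standard way of approximating $\B(\infty)$. Multiplication
of monomials has been compared with the tensor product of highest weight
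crystals by Kamnitzer, Tingley, Webster, Weekes and Yacobi
\cite{KTWWY}, by Alshuqayr and Nakashima \cite{AN} and by Gibson
\cite{Gib}. Those papers build on the highest weight case, and we do
not use their results.

\section{Background}

In this section we fix notation and state the results that we quote.

\subsection{Cartan matrix}
Let $C=(C_{i,j})_{i,j\in I}$ be a symmetrizable generalized Cartan
matrix, with $I$ finite. Fix a realization with linearly independent
simple roots $\alpha_i$ and coroots $\alpha_i^\vee$, so that
$\alpha_j(\alpha_i^\vee)=C_{i,j}$. We write $P$ for the weight lattice,
$P^+$ for the set of dominant weights, and $\Lambda_i$ for the
fundamental weights.

\subsection{The signature rule}
In all the crystals considered below, $\eps_i(b)$ and $\ph_i(b)$ are
the numbers of times that $\te_i$ and $\tf_i$ can be applied to $b$,
and $\ph_i(b)-\eps_i(b)=\wt(b)(\alpha_i^\vee)$. An element is of
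\emph{highest} (resp.\ \emph{lowest}) \emph{weight} if all $\te_i$
(resp.\ all $\tf_i$) kill it. For a finite sequence
$w=(i_1,\dots,i_k)$ in $I$ put $\tf_w=\tf_{i_k}\cdots\tf_{i_1}$ and
$\te_w=\te_{i_1}\cdots\te_{i_k}$. Thus $\tf_wb=b'$ if and only if
$\te_wb'=b$, for any two elements $b,b'$. A \emph{strict embedding} is
an injection which preserves $\wt,\eps_i,\ph_i$ and commutes with
$\te_i,\tf_i$. It maps each connected component isomorphically onto a
connected component.

Given a word in the signs $+$ and $-$, delete adjacent pairs $+-$ as
long as possible. The signs that \emph{survive} do not depend on the
order of the deletions. For $b_1\otimes\dots\otimes b_r$, form the word
in which $b_t$ contributes $\eps_i(b_t)$ signs $-$ followed by
$\ph_i(b_t)$ signs $+$. Then $\eps_i$ and $\ph_i$ count the surviving
$-$ and $+$. The operator $\te_i$ acts on the factor containing the
last surviving $-$, and $\tf_i$ on the factor containing the first
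surviving $+$. In particular, if $u$ is of highest weight, then
\begin{equation}\label{append}
   \eps_i(b\otimes u)=\eps_i(b),\qquad
   \tf_i(b\otimes u)=(\tf_ib)\otimes u\quad\text{if }\tf_ib\ne0 .
\end{equation}

\subsection{Extremal weight modules}
For $\lambda\in P$, let $\B(\lambda)$ be the crystal of the universal
module generated by an extremal vector of weight $\lambda$ \cite{Kmod},
and let $u_\lambda\in\B(\lambda)$ represent the generator. For
$\lambda\in P^+$ this is the usual highest weight crystal, and
$\B(-\lambda)$ is obtained from it by reversing the arrows and negating
the weights.

\begin{thm}[\cite{K91}]\label{tensor}
For $\lambda\in P^+$, every element of $\B(\lambda)$ has the form
$\tf_wu_\lambda$, and $u_\lambda$ is the only highest weight element.
Each connected component of a finite tensor product of such crystals
is isomorphic to $\B(\nu)$ for some $\nu\in P^+$.
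\end{thm}

Let $\widetilde\B$ be the crystal of the modified quantized enveloping
algebra. The following statements are \cite[Theorems~2.1.2 and 3.1.1,
Corollary~9.3.4, Proposition~8.2.2]{Kmod}. The third is needed only in
Section~\ref{real}.

\begin{thm}[\cite{Kmod}]\label{modified}
\leavevmode
\begin{enumerate}
\item For $\nu,\mu\in P^+$ there is a strict embedding
$\B(\nu)\otimes\B(-\mu)\to\widetilde\B$, and the images of these
embeddings cover $\widetilde\B$.
\item Each connected component of $\widetilde\B$ is isomorphic to a
connected component of $\B(\lambda)$ for some $\lambda\in P$.
\item For $\lambda\in P$ there is a strict embedding
$\B(\lambda)\to\widetilde\B$, under which $u_\lambda$ has the same
image as $u_\nu\otimes u_{-\mu}$ whenever $\nu-\mu=\lambda$.
\end{enumerate}
\end{thm}

\section{Monomial crystal}

In this section we define $\M$ and prove the embedding theorem. As in
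\cite{HN}, the Dynkin diagram is assumed to have no odd cycle. We fix
$s\colon I\to\{0,1\}$ such that $s_i\ne s_j$ whenever $C_{i,j}<0$.

\subsection{Construction}
Take variables $Y_{i,l}$ for $i\in I$ and $l\equiv s_i\pmod 2$, and call
$l$ the \emph{grade} of $Y_{i,l}$. Let $\M$ be the group of monomials
\[
   m=e^{\wt(m)}\prod_{i,l}Y_{i,l}^{u_{i,l}(m)}
   \quad\text{with}\quad \wt(m)\in P,\quad
   \sum_l u_{i,l}(m)=\wt(m)(\alpha_i^\vee),
\]
where the exponents are integers and almost all vanish. We call $m$
\emph{dominant} if no exponent is negative, and \emph{constant} if all
exponents are zero. For $l\not\equiv s_i\pmod 2$ put
\[
   A_{i,l}=e^{\alpha_i}Y_{i,l-1}Y_{i,l+1}\prod_{j\ne i}Y_{j,l}^{C_{j,i}}.
\]
The crystal structure of \cite{Nak,Kreal,HN} is given by
\begin{align*}
   \eps_i(m)&=\max_L\Bigl(-\sum_{l\ge L}u_{i,l}(m)\Bigr),
      &\te_im&=mA_{i,p-1},\\
   \ph_i(m)&=\max_L\sum_{l\le L}u_{i,l}(m),
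      &\tf_im&=mA_{i,q+1}^{-1}.
\end{align*}
Here $p$ is the largest $L$ attaining the first maximum, and $q$ is the
smallest $L$ attaining the second. If $\eps_i(m)=0$ (resp.\
$\ph_i(m)=0$), we set instead $\te_im=0$ (resp.\ $\tf_im=0$). We write
$\M(m)$ for the connected component of $m$.

Shifting all grades by an even integer is an automorphism of $\M$. The
substitution $Y_{i,l}\mapsto Y_{i,-l}^{-1}$,
$e^\lambda\mapsto e^{-\lambda}$ exchanges $\eps_i$ with $\ph_i$ and
$\te_i$ with $\tf_i$. We call it \emph{duality}.

From now on $Y_{i,l}$, as an element of $\M$, stands for
$e^{\Lambda_i}Y_{i,l}$. Put
\begin{equation}\label{Z}
   Z_{i,l}=Y_{i,l}A_{i,l+1}^{-1}
   =\text{constant}\cdot Y_{i,l+2}^{-1}\prod_{j\ne i}Y_{j,l+1}^{-C_{j,i}}.
\end{equation}
Thus $\tf_i$ replaces one factor $Y_{i,q}$, which occurs with a positive
exponent, by $Z_{i,q}$.

The \emph{$i$-signature} of $m$ is the following word. Run through the
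grades $l$ in decreasing order and write $|u_{i,l}(m)|$ copies of the
sign of $u_{i,l}(m)$. We say that these signs have grade $l$. In any
word, the number of surviving $-$ is the largest excess of $-$ over $+$
in an initial segment, and the shortest segment attaining it ends at
the last surviving $-$. The symmetric statement holds for $+$ and final
segments. Hence $\eps_i(m)$ and $\ph_i(m)$ count the surviving signs of
the $i$-signature, $p$ is the grade of the last surviving $-$, and $q$
is the grade of the first surviving $+$.

\begin{defi}
A sequence $(x_1,\dots,x_r)$ of monomials is \emph{sorted} if, for each
$i$, the concatenation of their $i$-signatures has weakly decreasing
grades and no $-$ in it precedes a $+$ of the same grade.
\end{defi}

\begin{lem}\label{sorted}
If $(x_1,\dots,x_r)$ is sorted, then at the element
$x_1\otimes\dots\otimes x_r$ the multiplication map
$\M^{\otimes r}\to\M$ preserves $\wt,\eps_i,\ph_i$ and commutes with
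$\te_i,\tf_i$.
\end{lem}

\begin{proof}
In the concatenation, the signs of a given grade form a block
$+\cdots+-\cdots-$. Deleting pairs inside the blocks leaves the
$i$-signature of $x_1\cdots x_r$. Deleting pairs inside each $x_t$
instead leaves the word attached to $x_1\otimes\dots\otimes x_r$. So in
the end the same signs survive, with the same grades.
\end{proof}

For example, let $x$ involve only grades $\ge2$, and let $D$ be dominant
and involve only the grades $0$ and $1$. Then $(x,D)$ is sorted, and
\eqref{append} gives
\begin{equation}\label{appendD}
   \eps_i(xD)=\eps_i(x),\qquad
   \tf_i(xD)=(\tf_ix)D\quad\text{if }\tf_ix\ne0 .
\end{equation}

\subsection{Monomial realization of highest weight crystals}

\begin{defi}
A monomial is \emph{liftable} if it is a product of monomials $Y_{i,l}$
and $Z_{i,l}$ with $l\ge0$, repetitions being allowed.
\end{defi}

\begin{lem}\label{clear}
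Let $x\in\M$ involve only grades $\ge0$. Then $xD$ is liftable for some
dominant monomial $D$ involving only the grades $0$ and $1$.
\end{lem}

\begin{proof}
The monomials for which such a $D$ exists are closed under
multiplication. They include $Y_{i,l}$ and $Z_{i,l}$ for $l\ge0$ (take
$D=1$), as well as the constants and $Y_{i,l}^{-1}$ for $l=0,1$ (take
$D=x^{-1}$). For $l\ge2$, \eqref{Z} writes $Y_{i,l}^{-1}$ as a product
of a constant, of $Z_{i,l-2}$ and of monomials $Y_{j,l-1}^{-1}$. By
induction on $l$, they include $Y_{i,l}^{-1}$ for all $l\ge0$.
\end{proof}

\begin{lem}\label{lift}
Let $x$ be liftable. There are a liftable highest weight monomial $N$,
of weight $\nu\in P^+$, and an element $c\in\B(\nu)$ such that
$\eps_i(c)=\eps_i(x)$ for all $i$, and such that for every highest
weight monomial $N'$ and every sequence $w$
\begin{equation}\label{paths}
   \tf_wN'=x\iff N'=N\ \text{ and }\ \tf_wu_\nu=c .
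\end{equation}
\end{lem}

\begin{proof}
Write $x=x_1\cdots x_r$ with
\[
   x_t=Y_{i_t,l_t}^{a_t-k_t}Z_{i_t,l_t}^{k_t},\qquad 0\le k_t\le a_t,
\]
where the pairs $(i_t,l_t)$ are distinct and $l_1\ge\dots\ge l_r\ge0$.
Keep the $a_t$ fixed and let the $k_t$ vary. Put
$b_t=\tf_{i_t}^{k_t}u_{a_t\Lambda_{i_t}}$. Let
$S\subset\B(a_1\Lambda_{i_1})\otimes\dots\otimes\B(a_r\Lambda_{i_r})$
be the set of the resulting elements $b_1\otimes\dots\otimes b_r$, and
define
\[
   \pi\colon S\to\M,\qquad \pi(b_1\otimes\dots\otimes b_r)=x_1\cdots x_r .
\]

Both $x_t$ and $b_t$ have weight $a_t\Lambda_{i_t}-k_t\alpha_{i_t}$.
Both have $\eps_{i_t}=k_t$ and $\eps_j=0$ for $j\ne i_t$, hence also the
same $\ph_j$ for all $j$. On both, $\te_{i_t}$ lowers $k_t$ by one if
$k_t>0$.

The sequence $(x_1,\dots,x_r)$ is always sorted. Indeed, fix $i$. By
\eqref{Z}, the factor indexed by $(i,l)$ contributes signs $-$ of grade
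$l+2$ followed by signs $+$ of grade $l$. The factors indexed by
$(j,l-1)$ contribute only signs $+$ of grade $l$. The factors indexed by
$(j,l)$ with $j\ne i$ contribute nothing, as $s_j=s_i$ forces
$C_{i,j}=0$.

By Lemma~\ref{sorted} it follows that $S\cup\{0\}$ is stable under the
$\te_i$, and that $\pi$ preserves $\wt$ and $\eps_i$ and commutes with
$\te_i$.

Take $c\in S$ with $\pi(c)=x$, and identify its connected component
with some $\B(\nu)$ by Theorem~\ref{tensor}. Since $u_\nu$ is reached
from $c$ by operators $\te_i$, it lies in $S$. Put $N=\pi(u_\nu)$. Now
$\tf_wN'=x$ means that $N'=\te_wx=\pi(\te_wc)$. As $\pi$ preserves the
$\eps_i$ and $N'$ is of highest weight, this holds exactly when
$\te_wc=u_\nu$ and $N'=N$.
\end{proof}

We can now recover the theorem of Nakajima \cite{Nak} and Kashiwara
\cite[Theorem~4.3]{Kreal}.

\begin{prop}\label{hw}
If $M$ is a highest weight monomial of weight $\lambda$, then
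$\tf_wu_\lambda\mapsto\tf_wM$ is an isomorphism $\B(\lambda)\to\M(M)$.
Dually, a lowest weight monomial of weight $-\mu$ generates a copy of
$\B(-\mu)$.
\end{prop}

\begin{proof}
The weight $\lambda$ is dominant, as
$\lambda(\alpha_i^\vee)=\ph_i(M)$. After a shift, $M$ involves only
grades $\ge2$. By \eqref{Z}, so does every nonzero $\tf_wM$.

Call $w$ \emph{good} if both $x=\tf_wM$ and $b=\tf_wu_\lambda$ are
nonzero. Fix a good $w$, choose $D$ for $x$ by Lemma~\ref{clear}, and put
$\mu=\wt(D)$. By \eqref{append} and \eqref{appendD}, $MD$ and
$u_\lambda\otimes u_\mu$ are of highest weight, and for every good $v$
\[
   \tf_v(MD)=(\tf_vM)D,\qquad
   \tf_v(u_\lambda\otimes u_\mu)=(\tf_vu_\lambda)\otimes u_\mu .
\]
Identify $\B(\lambda+\mu)$ with the component of
$u_\lambda\otimes u_\mu$, and apply Lemma~\ref{lift} to $xD$. Since
$xD=\tf_w(MD)$, \eqref{paths} shows that $N=MD$ and $c=b\otimes u_\mu$.
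Therefore
\begin{gather}
   \eps_i(x)=\eps_i(xD)=\eps_i(b\otimes u_\mu)=\eps_i(b),\label{sameeps}\\
   \tf_vM=x\iff\tf_vu_\lambda=b\qquad\text{for every good }v .\label{samerel}
\end{gather}
As $x$ and $b$ have the same weight, \eqref{sameeps} gives
$\ph_i(x)=\ph_i(b)$, so $\tf_ix=0$ if and only if $\tf_ib=0$. By
induction on the length, every sequence $w$ is either good or satisfies
$\tf_wM=0$ and $\tf_wu_\lambda=0$.

By \eqref{samerel} our map is thus well defined and injective. It
preserves $\wt,\eps_i,\ph_i$ and commutes with the $\tf_i$, hence also
with the $\te_i$. So it is a strict embedding, with image $\M(M)$.
\end{proof}

\subsection{Embedding of $\M(m)$ into $\B(\lambda)$}

The second assertion of the next theorem is \cite[Theorem~2.2]{HN}.

\begin{thm}\label{main}
Let $m\in\M$. Then $\M(m)$ is isomorphic to a connected component of
$\B(\nu)\otimes\B(-\mu)$ for some $\nu,\mu\in P^+$. Consequently there
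is $\lambda\in P$ such that $\M(m)$ is isomorphic to a connected
component of the extremal weight crystal $\B(\lambda)$.
\end{thm}

A \emph{height function} is a map $h\colon I\to\ZZ$ with
$h(i)\equiv s_i\pmod 2$ and with $|h(i)-h(j)|=1$ whenever $C_{i,j}<0$.
The theorem needs only $h=s$; the others serve in Section~\ref{real}.
Consider the monoids
\begin{align*}
 \M_h^+&=\{x\in\M\mid u_{i,l}(x)=0\text{ for }l<h(i),\ \ u_{i,h(i)}(x)\ge0
   \quad(i\in I)\},\\
 \M_h^-&=\{y\in\M\mid u_{i,l}(y)=0\text{ for }l>h(i),\ \ u_{i,h(i)}(y)\le0
   \quad(i\in I)\}.
\end{align*}
By \eqref{Z}, $\M_h^+$ contains $Y_{i,l}$ and $Z_{i,l}$ for $l\ge h(i)$.

\begin{prop}\label{product}
Let $M_+\in\M_h^+$ be of highest weight and $M_-\in\M_h^-$ of lowest
weight. Then multiplication is a strict embedding
$\M(M_+)\otimes\M(M_-)\to\M$.
\end{prop}

\begin{proof}
On a monomial of $\M_h^+$, the operator $\tf_i$ replaces a factor
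$Y_{i,q}$ with positive exponent by $Z_{i,q}$. So $q\ge h(i)$, and the
result stays in $\M_h^+$. By Proposition~\ref{hw}, every $x\in\M(M_+)$
therefore lies in $\M_h^+$, and $x/M_+$ is a product of monomials
$A_{i,l}^{-1}$ with $l>h(i)$. Dually, every $y\in\M(M_-)$ lies in
$\M_h^-$, and $y/M_-$ is a product of monomials $A_{i,l}$ with $l<h(i)$.

Each such pair $(x,y)$ is sorted, so by Lemma~\ref{sorted} only the
injectivity remains. The $A_{i,l}$ are multiplicatively independent: in
a nontrivial product of their powers, if $A_{i,l}$ occurs with $l$
maximal, then $Y_{i,l+1}$ cannot cancel. Hence $xy$ determines $x$ and
$y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After a shift, $m$ involves only grades $\ge0$. Choose $D$ as in
Lemma~\ref{clear} and put $\mu=\wt(D)$. By Lemma~\ref{lift}, $mD$ lies in
$\M(N)$ for a liftable highest weight monomial $N$, of weight $\nu$ say.
We have $N\in\M_s^+$, while $D^{-1}\in\M_s^-$ is of lowest weight.
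Propositions~\ref{hw} and \ref{product} give a strict embedding
\[
   \B(\nu)\otimes\B(-\mu)\simeq\M(N)\otimes\M(D^{-1})\longrightarrow\M
\]
whose image contains $(mD)\cdot D^{-1}=m$. This proves the first
assertion. The second follows by Theorem~\ref{modified}(1),(2).
\end{proof}

\begin{ex}
Take type $D_4^{(1)}$ with central vertex $2$, omit constants, and read
weights modulo $\delta$. The monomial $m=Y_{2,0}Y_{0,3}^{-2}$ is shown in
\cite[\S3.1]{HN} not to be extremal. With
$D=(Y_{0,1}Y_{1,1}Y_{3,1}Y_{4,1})^2$ we have
\[
   mD=Z_{0,1}^2\cdot Y_{2,0}Z_{2,0}^2=\tf_0^2\tf_2^2\,(Y_{0,1}^2Y_{2,0}^3).
\]
So $\M(m)$ is isomorphic to the component of
$\tf_0^2\tf_2^2u_\nu\otimes u_{-\mu}$, where $\nu=2\Lambda_0+3\Lambda_2$
and $\mu=2(\Lambda_0+\Lambda_1+\Lambda_3+\Lambda_4)$.
\end{ex}

\section{Monomial realization of extremal weight crystals}\label{real}

In this section we deduce the realization results of \cite[\S3]{HN},
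together with a converse of Theorem~\ref{main}. Fix a height function
$h$. For $\lambda\in P$, let $m_\lambda$ be the monomial of weight
$\lambda$ whose only variables are the $Y_{i,h(i)}$.

\begin{cor}\label{cor}
Let $\lambda\in P$.
\begin{enumerate}
\item There is an isomorphism from $\M(m_\lambda)$ onto the connected
component of $u_\lambda$ in $\B(\lambda)$ which sends $m_\lambda$ to
$u_\lambda$.
\item Every connected component of $\B(\lambda)$ is isomorphic to a
connected component of $\M$.
\end{enumerate}
\end{cor}

\begin{proof}
For $\nu,\mu\in P^+$, apply Propositions~\ref{hw} and \ref{product} to
$M_+=m_\nu$ and $M_-=m_{-\mu}$. We get a strict embedding
$\B(\nu)\otimes\B(-\mu)\to\M$ which sends $u_\nu\otimes u_{-\mu}$ to
$m_{\nu-\mu}$. Both assertions now follow from
Theorem~\ref{modified}(1),(3).
\end{proof}

The shifts of \cite{HN} are height functions equipped with a total order
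on $I$, so part (1) contains \cite[Proposition~3.1]{HN}. In affine type,
the crystal $\B(\varpi_i)$ of a level $0$ fundamental weight is connected
\cite{Kzero}. Hence $\M(m_{\varpi_i})\simeq\B(\varpi_i)$, which is
\cite[Theorem~3.2]{HN}.

\section{Discussions}

(1) The set $S$ in Lemma~\ref{lift} is not stable under the $\tf_i$. In
type $A_2$, for instance, $\tf_2$ already takes $\tf_1u_{\Lambda_1}$ out
of it. In \cite{Kreal,HN} the model is stable under both families of
operators, and this is what calls for elementary crystals and infinitely
many factors. We get by with the $\te_i$ alone because $D$ and $S$ are
chosen anew for each monomial. The $\tf_i$ are then recovered from the
equality $\ph_i=\eps_i+\wt(\cdot)(\alpha_i^\vee)$.

(2) The pair $(\nu,\mu)$ in Theorem~\ref{main} is found by a finite
computation, as in the example. The weight $\lambda$ is supplied by
Theorem~\ref{modified}(2), and we do not give a formula for it.

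\begin{thebibliography}{99}

\bibitem{AN} M.~Alshuqayr and T.~Nakashima,
\emph{Decomposition theorem for product of fundamental crystals in
monomial realization}, arXiv:1807.11081.

\bibitem{Gib} J.~Gibson,
\emph{A Demazure character formula for the product monomial crystal},
arXiv:1907.09681.

\bibitem{HN} D.~Hernandez and H.~Nakajima,
\emph{Level $0$ monomial crystals},
Nagoya Math. J. \textbf{184} (2006), 85--153.

\bibitem{KTWWY} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes and O.~Yacobi,
\emph{Highest weights for truncated shifted Yangians and product
monomial crystals}, arXiv:1511.09131.

\bibitem{K91} M.~Kashiwara,
\emph{On crystal bases of the $q$-analogue of universal enveloping algebras},
Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{Kdem} M.~Kashiwara,
\emph{The crystal base and Littelmann's refined Demazure character formula},
Duke Math. J. \textbf{71} (1993), 839--858.

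\bibitem{Kmod} M.~Kashiwara,
\emph{Crystal bases of modified quantized enveloping algebra},
Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem{Kzero} M.~Kashiwara,
\emph{On level-zero representations of quantized affine algebras},
Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem{Kbook} M.~Kashiwara,
\emph{Bases cristallines des groupes quantiques},
Cours Sp\'ecialis\'es \textbf{9}, Soc. Math. France, 2002.

\bibitem{Kreal} M.~Kashiwara,
\emph{Realizations of crystals},
Contemp. Math. \textbf{325} (2003), 133--139.

\bibitem{Nak} H.~Nakajima,
\emph{$t$-analogs of $q$-characters of quantum affine algebras of type
$A_n$, $D_n$}, Contemp. Math. \textbf{325} (2003), 141--160.

\end{thebibliography}

\end{document}
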